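\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[breaklinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\sloppy

\title{A short proof that non-emptiness of graph-walking automata is NEXP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
This paper gives a short self-contained proof of two results of Martynova:
the non-emptiness problem is NEXP-complete for graph-walking automata
and NP-complete for star automata.
The upper bounds are obtained by rounding and the pigeonhole principle,
without determinants.
The proof of NEXP-hardness builds no grid.
It uses a binary tree with a permutation of its leaves,
and the automaton verifies that this permutation is the perfect shuffle.
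\end{abstract}

\section{Introduction}

The subject of this paper is the theorem of Martynova~\cite{Martynova}
that it is decidable, and NEXP-complete,
whether a given graph-walking automaton accepts at least one graph.
A simpler proof is given for both the upper and the lower bound.

A graph-walking automaton is a finite control placed inside a labelled graph.
It reads the label of the node it stands in, picks an edge to follow,
and may eventually stop and accept. It cannot leave any marks.
Budach~\cite{Budach} showed that no such automaton explores all mazes,
and the formalism used below is due to Kunc and Okhotin~\cite{KuncOkhotin}.
On strings and on trees, the model becomes
the two-way automaton and the tree-walking automaton.
Their emptiness problems are complete for PSPACE (Kozen~\cite{Kozen})
and for EXP (Boja\'nczyk~\cite{Bojanczyk}), respectively.

A graph can also be recognized by assigning states to all its nodes at once,
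subject to local constraints.
For the general acceptors of this kind introduced by Thomas~\cite{Thomas},
emptiness is undecidable.
In \emph{star automata}, a constraint involves only a node and its neighbours,
and Martynova~\cite{Martynova} proved that their non-emptiness problem is NP-complete.
This result is reproved here as well.

Section~\ref{section_definitions} defines the two models,
and also \emph{signatures}, which serve as alphabets for graphs.
The upper bounds follow Martynova's plan:
an automaton is converted to a signature,
and the existence of a graph over a signature is expressed by linear equations.
She bounds the solutions of these equations
using Hadamard's inequality, Cramer's rule and an exchange argument.
In Section~\ref{section_signatures}, this is replaced by one paragraph,
which adapts a pigeonhole argument of Pottier~\cite{Pottier}.
The conversions of both models to signatures
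are derived from a single lemma on tilings,
in Sections~\ref{section_star} and~\ref{section_gwa}.

The main change is in the proof of NEXP-hardness, in Section~\ref{section_hardness}.
The original reduction uses graphs with three layers:
a binary tree, a grid of exponential size,
and chains that store the coordinates of the grid nodes.
The automaton checks the borders of the grid and does arithmetic on the coordinates,
and a counting argument shows that no grid node is duplicated.
Of all this, only the tree is kept here.
Its leaves hold the elements of a matrix, so that a traversal reads the matrix by rows.
One more pair of directions defines a permutation of the leaves.
By comparing single bits, the automaton verifies
that this permutation shifts the address of every leaf cyclically,
and then it can read the same matrix by columns.
That cyclic shifts transpose a matrix is a classical observation of Stone~\cite{Stone}.
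The test for the shift (Lemma~\ref{lemma_shift})
and its use in place of a grid appear to be new.

No result of~\cite{Martynova} is assumed.
Apart from standard facts on Turing machines and finite automata,
the only outside result used is the NP-completeness of exact cover,
and it is not needed for graph-walking automata.

\section{Signatures, graphs and automata}\label{section_definitions}

The models are those of Kunc and Okhotin~\cite{KuncOkhotin}
and of Martynova~\cite{Martynova}.

\begin{definition}
A \emph{signature} $S=(D,-,\Sigma,\Sigma_0,(D_a)_{a\in\Sigma})$ consists of
a finite set $D$ of \emph{directions} with an involution $d\mapsto -d$,
a finite set $\Sigma$ of \emph{labels},
a subset $\Sigma_0\subseteq\Sigma$ of \emph{initial} labels,
and a set $D_a\subseteq D$ for each label $a$.

A \emph{graph} $G=(V,v_0,+,\lambda)$ over $S$
has a finite set of nodes $V$ and a labelling $\lambda\colon V\to\Sigma$,
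under which $v_0$ is the one and only node with an initial label.
The node $v+d$ is defined exactly for $d\in D_{\lambda(v)}$,
and it satisfies $(v+d)+(-d)=v$.
A signature is \emph{non-empty} if there is a graph over it.
\end{definition}

The pairs $(v,d)$ and $(v+d,-d)$ are the \emph{end-points} of an edge.
Loops and multiple edges are allowed, and so is $d=-d$.

\begin{definition}
A \emph{graph-walking automaton} $A=(Q,q_0,F,\delta)$ over $S$
has a finite set of states $Q$, an initial state $q_0$,
a set $F\subseteq Q\times\Sigma$ of accepting pairs,
and a partial function $\delta$ on $(Q\times\Sigma)\setminus F$,
with $\delta(q,a)\in Q\times D_a$.
Its \emph{computation} on $G$ begins in the configuration $(q_0,v_0)$,
and steps from $(q,v)$ to $(r,v+d)$ whenever $\delta(q,\lambda(v))=(r,d)$.
The graph is \emph{accepted} if the computation reaches
a configuration $(q,v)$ with $(q,\lambda(v))\in F$.
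\end{definition}

\begin{definition}
A \emph{star automaton} over $S$ has a finite set of states $Q$
and a set of \emph{stars} of the form $(a,q,(q_d)_{d\in D_a})$,
where $a\in\Sigma$ and $q,q_d\in Q$.
It \emph{accepts} $G$ if the nodes can be given states $q(v)$
so that $(\lambda(v),q(v),(q(v+d))_{d\in D_{\lambda(v)}})$
is one of its stars for every node $v$.
\end{definition}

In the \emph{non-emptiness problem} for either model,
a signature and an automaton over it are given by explicit lists,
and the question is whether the automaton accepts some graph.

\section{Non-emptiness of signatures is in NP}\label{section_signatures}

Whether given nodes can be joined into a graph
depends only on how many nodes there are with each label.

\begin{definition}
For a vector $x\in\mathbb{R}^\Sigma$ and a direction $d$, let
\begin{equation*}
	\Delta_d(x)=\sum_{a:\; d\in D_a}x_a \;-\sum_{a:\; -d\in D_a}x_a.
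\end{equation*}
A vector $x$ of non-negative integers is \emph{balanced}
if $\sum_{a\in\Sigma_0}x_a=1$ and $\Delta_d(x)=0$ for all $d\in D$.
\end{definition}

This notion and the next lemma come from~\cite{Martynova}.

\begin{lemma}\label{lemma_balanced}
A signature is non-empty if and only if it has a balanced vector.
\end{lemma}
\begin{proof}
Take $x_a$ nodes labelled with $a$, for each $a$.
The condition $\sum_{a\in\Sigma_0}x_a=1$ says that exactly one of them is initial.
Let $V_d$ be the set of nodes $v$ with $d\in D_{\lambda(v)}$,
so that $|V_d|-|V_{-d}|=\Delta_d(x)$.
To define the edges is to choose bijections $V_d\to V_{-d}$, for all $d$,
with those for $d$ and $-d$ inverse to each other.
For $d=-d$, the identity will do.
For $d\neq -d$, such bijections exist if and only if $\Delta_d(x)=0$.
\end{proof}

It is well known that solvable linear systems of this kind
have solutions of polynomial bit length~\cite{BoroshTreybig}.
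Here is a direct proof.
As in Pottier's argument~\cite{Pottier},
it follows integer points along the segment from $0$ to a solution.

\begin{lemma}\label{lemma_small}
Let a signature have $m$ labels and $k$ directions,
and let $x$ be a balanced vector with the least sum of coordinates.
Then all coordinates of $x$ are at most $(2m)^k$.
\end{lemma}
\begin{proof}
Let $M$ be the largest coordinate of $x$.
For $j=0,\ldots,M-1$, let $y^j=\lfloor jx/M\rfloor$, rounded coordinatewise.
The linear form $\Delta_d$ vanishes on $jx/M$, its coefficients are $0$ and $\pm1$,
and rounding changes each of the $m$ coordinates by less than $1$.
So $\Delta_d(y^j)$ is an integer strictly between $-m$ and $m$.
If $M>(2m)^k$, then there are $i<j$ with $\Delta_d(y^i)=\Delta_d(y^j)$ for all $d$.
The vector $z=y^j-y^i$ satisfies $0\leqslant z\leqslant x$ and $\Delta_d(z)=0$ for all $d$.
It is non-zero, since $z_a=j-i$ wherever $x_a=M$.
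It vanishes on the initial labels, since $x_a\leqslant 1$ and $j<M$ imply $y^j_a=0$.
Then $x-z$ is a balanced vector with a smaller sum, a contradiction.
\end{proof}

\begin{theorem}\label{theorem_signature_NP}
The non-emptiness problem for signatures is in NP.
\end{theorem}
\begin{proof}
Guess $m$ integers between $0$ and $(2m)^k$ in binary,
and check that they form a balanced vector.
This takes polynomial time,
and it is correct by Lemmas~\ref{lemma_balanced} and~\ref{lemma_small}.
\end{proof}

\section{From a star automaton to a signature}\label{section_star}

Both reductions to signatures in~\cite{Martynova}
write local information into the labels and the directions.
This step can be done once for both models.

\begin{definition}
Let $S$ be a signature and let $X$ be a finite set of \emph{colours}.
A \emph{tile} is a tuple $(a,(x_d,y_d)_{d\in D_a})$, with $a\in\Sigma$ and $x_d,y_d\in X$.
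A \emph{colouring} of a graph $G$ over $S$
gives a colour $\mu(v,d)$ to every end-point $(v,d)$.
The \emph{tile at a node} $v$ lists the colours at both ends of its edges:
\begin{equation*}
	\big(\lambda(v),\;(\mu(v,d),\,\mu(v+d,-d))_{d\in D_{\lambda(v)}}\big).
\end{equation*}
A set of tiles $T$ \emph{tiles} $G$ if, under some colouring,
the tiles at all nodes belong to $T$.
\end{definition}

\begin{lemma}\label{lemma_tiles}
Given $S$, $X$ and $T$, one can construct in polynomial time a signature $S_T$
which is non-empty if and only if $T$ tiles some graph over $S$.
\end{lemma}
\begin{proof}
The directions of $S_T$ are the triples in $D\times X\times X$, with $-(d,x,y)=(-d,y,x)$.
Its labels are the tiles in $T$.
A tile $(a,(x_d,y_d)_{d\in D_a})$ is initial if $a$ is,
and its directions are $(d,x_d,y_d)$, for $d\in D_a$.

If $T$ tiles $G$ under a colouring $\mu$, then label each node with its tile,
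and give each end-point $(v,d)$ the direction $(d,\mu(v,d),\mu(v+d,-d))$.
The two ends of an edge get opposite directions, so this is a graph over $S_T$.

Conversely, in a graph over $S_T$,
keep only the first components of labels and directions.
The result is a graph over $S$,
because a tile has exactly one direction for each $d\in D_a$.
Give the colour $x$ to each end-point that had direction $(d,x,y)$.
The other end of its edge had direction $(-d,y,x)$, and so gets the colour $y$.
Hence the tile at each node is its former label, which is in $T$.
\end{proof}

\begin{corollary}\label{corollary_star_NP}
The non-emptiness problem for star automata is in NP.
\end{corollary}
\begin{proof}
Let $X=Q$, and let $T$ consist of the tiles $(a,(q,q_d)_{d\in D_a})$,
for all stars $(a,q,(q_d)_{d\in D_a})$ of the automaton.
If the automaton accepts $G$ with states $q(v)$,
then $T$ tiles $G$ under the colouring $\mu(v,d)=q(v)$.
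Conversely, given a tiling, choose at each node $v$ a star
$(\lambda(v),q,(q_d)_d)$ that yields its tile, and put $q(v)=q$.
Then $\mu(v,d)=q(v)$ at all end-points,
so $q_d=\mu(v+d,-d)=q(v+d)$, and $G$ is accepted.
Now apply Lemma~\ref{lemma_tiles} and Theorem~\ref{theorem_signature_NP}.
\end{proof}

\section{From a graph-walking automaton to a signature}\label{section_gwa}

As in~\cite{Martynova}, an end-point records
the states in which the automaton crosses it.
A single condition on tiles suffices.
It is a variant of the one that Martynova suggests, in her conclusion,
for nondeterministic automata.

\begin{theorem}\label{theorem_gwa_tiles}
For a graph-walking automaton $A=(Q,q_0,F,\delta)$ over a signature $S$,
one can construct in exponential time a set of tiles $T$, with colours $X=2^Q$,
which tiles exactly the graphs accepted by $A$.
\end{theorem}
\begin{proof}
Consider a tile $(a,(O_d,I_d)_{d\in D_a})$, where $O_d,I_d\subseteq Q$.
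Its \emph{exits} are the pairs $(q,d)$ with $q\in O_d$.
Its \emph{entries} are the pairs $(q,d)$ with $q\in I_d$,
together with one more pair $(q_0,\bot)$ if $a$ is initial.
An entry $(q,e)$ is \emph{final} if $(q,a)\in F$.
The tile is put in $T$ if and only if
\begin{equation}\label{condition_tile}
	(q,e)\mapsto\delta(q,a)
	\text{ is an injection from the non-final entries to the exits.}
\end{equation}
In particular, $\delta(q,a)$ must be defined for every non-final entry.
There are at most $|\Sigma|\cdot 4^{|Q|\cdot|D|}$ tiles,
and each is tested in polynomial time.

Let $A$ accept $G$. Then no configuration occurs twice in its computation.
Let $\mu(v,d)$ be the set of all states $r$
such that some step leaves $v$ in the direction $d$ and enters the state $r$.
An entry $(q,e)$ at $v$ stands for an occurrence of the configuration $(q,v)$,
reached through the end-point $(v,e)$, or initial if $e=\bot$.
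Distinct entries stand for distinct occurrences.
If the entry is not final, then the computation continues
by $\delta(q,\lambda(v))=(r,d)$, and this is an exit at $v$.
Two entries with the same exit $(r,d)$ would give two occurrences of $(r,v+d)$.
So \eqref{condition_tile} holds at every node.

Conversely, let $T$ tile $G$, and consider the entries at all nodes together.
If $(q,e)$ is a non-final entry at $v$,
then $\delta(q,\lambda(v))=(r,d)$ is an exit at $v$,
and therefore $(r,-d)$ is an entry at $v+d$.
Call it the \emph{successor} of the former entry.
The successor determines the node $v$ and the exit $(r,d)$,
and hence, by \eqref{condition_tile}, the former entry.
Thus no entry has two predecessors, and the entry $(q_0,\bot)$ at $v_0$ has none.
The chain of successors that begins with this entry can never repeat,
and, since $G$ is finite, it ends with a final entry.
The states and the nodes along the chain form an accepting computation of $A$.
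\end{proof}

\begin{corollary}\label{corollary_gwa_NEXP}
The non-emptiness problem for graph-walking automata is in NEXP.
\end{corollary}
\begin{proof}
Theorem~\ref{theorem_gwa_tiles} and Lemma~\ref{lemma_tiles}
produce, in exponential time, a signature that is non-empty
if and only if the automaton accepts some graph.
Run the algorithm of Theorem~\ref{theorem_signature_NP} on it.
\end{proof}

\section{Hardness of the non-emptiness problems}\label{section_hardness}

For signatures, hardness can be read off the balance equations.

\begin{theorem}\label{theorem_NP_complete}
The non-emptiness problems for signatures and for star automata are NP-complete.
\end{theorem}
\begin{proof}
Both are in NP by Theorem~\ref{theorem_signature_NP} and Corollary~\ref{corollary_star_NP}.
The \emph{exact cover} problem, which is NP-complete~\cite{Karp},
asks whether a finite set $U$ is a disjoint union
of some members of a given family $\mathcal{F}$ of its subsets.
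Take directions $\pm u$, for $u\in U$,
and one initial label that has all directions $+u$.
For each $Y\in\mathcal{F}$, take a non-initial label with the directions $-u$, for $u\in Y$.
The balance equations say that $\sum_{Y\ni u}x_Y=1$ for every $u\in U$.
By Lemma~\ref{lemma_balanced}, the signature is non-empty
if and only if an exact cover exists.

Over any signature, the one-state star automaton with a star for each label
accepts all graphs, so the problem for star automata is NP-hard too.
\end{proof}

The lower bound for graph-walking automata uses the \emph{perfect shuffle},
that is, the cyclic shift $\sigma(u_1u_2\ldots u_h)=u_2\ldots u_hu_1$ on $\{0,1\}^h$.
If $h=2n$ and $|x|=|y|=n$, then $\sigma^n(xy)=yx$,
so $\sigma^n$ transposes a $2^n\times2^n$ matrix~\cite{Stone}.
The next lemma recognizes $\sigma$ by looking only at the last bits of the images.

\begin{lemma}\label{lemma_shift}
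A permutation $\pi$ of $\{0,1\}^h$ equals $\sigma$ if and only if,
for all $u\in\{0,1\}^h$ and $k\in\{1,\ldots,h\}$, the last bit of $\pi^k(u)$ is $u_k$.
\end{lemma}
\begin{proof}
The shift has this property, as $\sigma^k(u)=u_{k+1}\ldots u_hu_1\ldots u_k$.
Let $\pi$ have it.
For $k<h$, the $k$-th bit of $\pi(u)$ is the last bit of $\pi^k(\pi(u))=\pi^{k+1}(u)$,
which is $u_{k+1}$.
The last bit of $\pi(u)$ is $u_1$, by the case $k=1$.
So $\pi(u)=\sigma(u)$.
\end{proof}

\begin{theorem}\label{theorem_NEXP_complete}
The non-emptiness problem for graph-walking automata is NEXP-complete.
\end{theorem}
\begin{proof}
By Corollary~\ref{corollary_gwa_NEXP},
it remains to reduce an arbitrary language $L$ in NEXP to this problem.
Fix a nondeterministic Turing machine for $L$,
with states $P$, tape alphabet $\Gamma$, and one tape infinite to the right.
Its head moves by one cell at every step and never falls off the tape.
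On an input $w$, all computations halt in fewer than $N=2^n$ steps,
where $n>|w|$ is a fixed polynomial in $|w|$.

\medskip\noindent\textbf{The matrix.}
Write the configurations of the machine as strings of length $N$
over $\Gamma'=\Gamma\cup(P\times\Gamma)$, with the state attached to the scanned cell.
Allow also an \emph{idle} step, which leaves an accepting configuration unchanged.
Then $w\in L$ if and only if the machine can make $N$ steps on $w$:
an accepting computation can be prolonged by idle steps,
and any $N$ steps must include an idle one.

A step is described, in the usual way,
by a string over $\Omega=\Gamma'\times\Gamma'$,
whose two tracks are the configurations before and after it.
Writing the $N$ steps one under another shows that
$w\in L$ if and only if there is an $N\times N$ matrix over $\Omega$ such that
\begin{enumerate}
\item[(a)]
	every row describes a step,
	and the first track of the top row is the initial configuration on $w$;
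\item[(b)]
	in every column, the second component of each element
	equals the first component of the element below it, if there is one.
\end{enumerate}
The descriptions of steps are the strings of length $N$
in a fixed regular language $E^*KE^*$.
Here $E=\{(\gamma,\gamma)\mid\gamma\in\Gamma\}$,
and the finite set $K$ lists what may happen around the head.
For instance, a transition from $(p,\gamma)$ that writes $\gamma'$,
enters $p'$ and moves right
contributes the strings $((p,\gamma),\gamma')\,(\eta,(p',\eta))$, for all $\eta\in\Gamma$.
Hence (a) is checked by a one-way deterministic automaton $B_1$ with $O(n)$ states,
which reads the matrix row by row, with a marker after each row.
Likewise, (b) is checked by such an automaton $B_2$ with $O(1)$ states,
which reads the matrix column by column.

\medskip\noindent\textbf{The signature.}
Let $h=2n$.
The directions are $\pm s$ and $\pm(i,b)$, for $1\leqslant i\leqslant h$ and $b\in\{0,1\}$.
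The labels are as follows, with $b\in\{0,1\}$ and $c\in\Omega$; only $a_0$ is initial.
\begin{center}
\begin{tabular}{|l|c|l|}
\hline
label & level & directions \\
\hline
$a_0$ & $0$ & $+(1,0)$, $+(1,1)$ \\
$(i,b)$, for $1\leqslant i<h$ & $i$ & $-(i,b)$, $+(i+1,0)$, $+(i+1,1)$ \\
$(h,b,c)$ & $h$ & $-(h,b)$, $+s$, $-s$ \\
\hline
\end{tabular}
\end{center}
Call $b$ the \emph{bit} of a node.
In any graph over this signature, there is exactly one node of level $0$,
each node of level $i\geqslant1$ has exactly one parent of level $i-1$,
and each node of level $i<h$ has exactly one child with each bit.
So \emph{all} nodes of the graph lie in one complete binary tree of height $h$.

Identify each leaf with the string $u\in\{0,1\}^h$ of bits on the path from the root to it.
Its label shows the last bit $u_h$ and a symbol $c(u)\in\Omega$.
The symbols form an $N\times N$ matrix, with $c(xy)$ in row $x$ and column $y$,
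where $x,y\in\{0,1\}^n$ are read as binary numbers.
The edges outside the tree define a permutation $\pi(u)=u+s$ of the leaves.
Conversely, any matrix together with any permutation defines a graph over the signature.

\medskip\noindent\textbf{The automaton.}
The graph-walking automaton uses two routines.

A \emph{sweep} is the depth-first traversal of the tree, from the root back to the root,
which visits the leaves in lexicographic order.
It needs three states: ``came from the parent'',
``back from child $0$'' and ``back from child $1$''.
When moving up from a node, the automaton chooses between the last two by the node's bit.

A \emph{probe of length $k$}, started at a leaf $u$,
makes $k$ moves in the direction $+s$, remembers the label there,
and makes $k$ moves in the direction $-s$.
Whatever $\pi$ is, the automaton is then back at $u$ and knows the label of $\pi^k(u)$.
This needs $O(k)$ states.

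The automaton makes the following $h+2$ sweeps, and accepts if all checks succeed.
\begin{enumerate}
\item
	For each $k=1,\ldots,h$, it makes a sweep
	in which it remembers the bit of the most recently visited node of level $k$.
	At a leaf $u$, this bit is $u_k$.
	By a probe of length $k$, the automaton checks that $u_k$ is the last bit of $\pi^k(u)$.
	By Lemma~\ref{lemma_shift}, these $h$ sweeps succeed if and only if $\pi=\sigma$.
\item
	In the next sweep it simulates $B_1$.
	It gives $B_1$ the symbol $c(u)$ at each leaf $u$,
	and a marker whenever it comes back to a node of level $n$ from child $1$.
	Thus $B_1$ reads the matrix by rows, and (a) is checked.
\item
	In the last sweep it simulates $B_2$ in the same way,
	but at a leaf $u$ it supplies the symbol $c(\pi^n(u))$, found by a probe of length $n$.
	Since $\pi=\sigma$ by now, the symbol supplied at the leaf $xy$ is $c(yx)$.
	Thus $B_2$ reads the matrix by columns, and (b) is checked.
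\end{enumerate}

A graph is accepted if and only if $\pi=\sigma$ and its matrix satisfies (a) and (b).
Such a graph exists if and only if $w\in L$.
Each sweep uses $O(n)$ states,
so the automaton has $O(n^2)$ states, over a signature with $O(n)$ labels and directions.
Both are written down from $w$ in polynomial time.
\end{proof}

\section{Conclusion}

Non-emptiness has been shown to be NP-complete for signatures and for star automata,
and NEXP-complete for graph-walking automata.
Table~\ref{table_comparison} compares the steps of this proof
with those of the original one.

\begin{table}[h]
\centering
\small
\begin{tabular}{|p{2.8cm}|p{5cm}|p{4.4cm}|}
\hline
step & Martynova~\cite{Martynova} & this paper \\
\hline
small solutions
	& determinant bounds, Cramer's rule, exchange argument
	& rounding and pigeonhole (Lemma~\ref{lemma_small}) \\
\hline
encoding a walk
	& four conditions, induction on the computation
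	& one injectivity condition (Theorem~\ref{theorem_gwa_tiles}) \\
\hline
NP-hardness
	& 3-colouring, subdivided edges
	& exact cover (Theorem~\ref{theorem_NP_complete}) \\
\hline
NEXP-hardness
	& tree, grid, coordinate chains, arithmetic, counting
	& tree and one permutation (Theorem~\ref{theorem_NEXP_complete}) \\
\hline
\end{tabular}
\caption{The two proofs, step by step.}
\label{table_comparison}
\end{table}

Martynova remarks that nondeterministic graph-walking automata
have the same complexity, and the present proof covers them too.
In condition~\eqref{condition_tile}, ask for \emph{some} injection
that sends each non-final entry to an exit allowed by $\delta$.
The first half of the proof of Theorem~\ref{theorem_gwa_tiles}
then uses a shortest accepting computation,
and the second half fixes one injection at each node.

Lemma~\ref{lemma_small} also bounds the size of the smallest accepted graph:
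exponentially for star automata,
and doubly exponentially for graph-walking automata.
The explicit estimates in~\cite{Martynova} are of the same types, but in general sharper.
They are not needed for the complexity results, and are not reproved here.

\end{document}
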